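\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\ii}{{\rm i}}
\newcommand{\kt}{\rangle}

\begin{document}

\title{On the Two-Body Dynamical Invariants and the Exact Evolution of a Spin System with Changing Couplings in a Changing Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N\geq5$ spins $1/2$ in an arbitrary time-dependent uniform magnetic field, with arbitrary time-dependent Heisenberg couplings that connect all the spins. We determine all dynamical invariants made of one- and two-spin terms. Besides those built from the invariants of the dipole Hamiltonian and from constant exchange operators, there is exactly one further kind. It requires the couplings to be the pair potentials of $N$ classical particles that obey the Calogero--Moser--Sutherland equations of motion. For these couplings we solve the time-dependent Schr\"odinger equation in closed form for any number of reversed spins. As an application, we show that every motion of Calogero particles in a harmonic trap exactly reverses the order of the spins in half a period, and that the geometric phases need not be those of the dipole Hamiltonian.
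\end{abstract}

\section{Introduction}

In Ref.~\cite{m}, Mostafazadeh shows that a system of spins in a changing magnetic field keeps the dynamical invariant \cite{lr} of its dipole Hamiltonian when a rotationally invariant interaction is added. This accounts for the findings of Ref.~\cite{yan} on the Heisenberg system. The invariant in question is a component of the total spin. For $N$ spins $1/2$ it has only $N+1$ distinct eigenvalues, and it leaves the evolution generated by the interaction undetermined. One would like to know which interactions allow for further invariants of comparable simplicity, and whether these lead to a solution of the Schr\"odinger equation.

For static systems, local conserved quantities are known to be rare \cite{st}, while spin models with inverse-square exchange possess an additional two-body vector charge, the Yangian generator \cite{hhtbp,bghp}. For driven systems, further invariants have been found for uniformly rotating fields \cite{ki} and for XY chains whose couplings solve the Toda equations \cite{ot}. The work closest to ours is that of Liashyk, Reshetikhin, and Sechin \cite{lrs}.\footnote{See also \cite{sz,chalykh}.} They show that the semiclassical limit of the spin Calogero--Moser--Sutherland model is an integrable system of quantum spins driven by classical particles. We shall see that this driving is forced by the existence of a single vector invariant, and we shall find the evolving states explicitly.

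For spins $1/2$, the most general Hamiltonian of the class studied in Ref.~\cite{m} that has only pair interactions is, up to a multiple of the identity,
\begin{equation}
H_s(t)=H_0(t)+H'(t),\quad H_0(t)=\vec B(t)\cdot\vec S,\quad
H'(t)=\sum_{i<j}J_{ij}(t)\Big(\vec S_i\cdot\vec S_j-\frac14\Big).
\label{H}
\end{equation}
Here $\vec S:=\sum_{i=1}^N\vec S_i$, and $\vec B$ and $J_{ij}=J_{ji}$ are real and continuous on an open time interval containing $0$. The \emph{coupling graph} at time $t$ has the edges $\{i,j\}$ for which $J_{ij}(t)\neq0$. An operator is called \emph{two-body} if it is a linear combination of $1$, $S_i^\alpha$, and $S_i^\alpha S_j^\beta$, with no restriction on the sites $i,j$. We denote by $\vec R_\alpha(t)$, $\alpha=1,2,3$, the solution of $d\vec R/dt=\vec B\times\vec R$ that equals the $\alpha$-th unit vector at $t=0$. The invariants of Ref.~\cite{m} are the operators $\vec R_\alpha(t)\cdot\vec S$.

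For a real constant $\kappa$, let
\begin{equation}
s(x):=\frac{\sin(\sqrt\kappa\,x)}{\sqrt\kappa},\qquad w(x):=\frac{s'(x)}{s(x)},\qquad
v(x):=\frac1{s(x)^2}=w(x)^2+\kappa=-w'(x),
\label{swv}
\end{equation}
with $s(x)=x$ for $\kappa=0$. We shall be concerned with vector operators
\begin{equation}
\vec Y(t)=\sum_ip_i(t)\,\vec S_i-\sum_{i<j}w_{ij}(t)\,\vec S_i\times\vec S_j,\qquad w_{ji}=-w_{ij},
\label{Y}
\end{equation}
whose coefficients are real and continuously differentiable, and with the relations
\begin{gather}
J_{ij}=\lambda(t)\,v(x_i-x_j),\qquad w_{ij}=w(x_i-x_j),
\label{cm1}\\
\dot x_i=\lambda(t)\,p_i,\qquad \dot p_i=-\frac{\lambda(t)}4\sum_{j\neq i}v'(x_i-x_j).
\label{cm2}
\end{gather}
Here $\lambda$ is real and continuous and $s(x_i-x_j)\ne0$. The $x_i$ are real, except that for $\kappa<0$ some of them may lie on the line $\mathbb R+\ii\pi/(2\sqrt{-\kappa})$; the couplings are real in that case too. In the time variable $\tau=\int\lambda\,dt$, Eqs.~(\ref{cm2}) are Hamilton's equations for the Calogero--Moser--Sutherland Hamiltonian $\frac12\sum_ip_i^2+\frac14\sum_{i<j}v(x_i-x_j)$. Its Lax matrix \cite{moser,op} is the Hermitian matrix
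\begin{equation}
L_{ij}:=p_i\,\delta_{ij}-\frac\ii2\,w_{ij},\qquad w_{ii}:=0.
\label{L}
\end{equation}

We need one result of Chalykh and Veselov \cite{cv}; see also \cite[Sec.~3.2]{ino-review} and \cite{fv}. For every $M\geq1$ they construct, by an explicit recursion, a function $P(y;k)$ of $y,k\in\mathbb C^M$ with the following properties. It is a polynomial in the $k_a$ and the $w(y_a-y_b)$, and this polynomial is homogeneous if $\kappa=0$. Its part of highest degree in $k$ is $\prod_{a<b}(k_a-k_b)$. With $F:=P/\prod_{a<b}(k_a-k_b)$ and $\partial_a:=\partial/\partial y_a$, the function $\Phi:=Fe^{k\cdot y}$ satisfies
\begin{equation}
\Big[\sum_a\partial_a^2-4\sum_{a<b}v(y_a-y_b)\Big]\Phi=\Big(\sum_ak_a^2\Big)\Phi.
\label{CV}
\end{equation}
For example, $F=1$ for $M=1$, and $F=1-2w(y_1-y_2)/(k_1-k_2)$ for $M=2$.

Our aim is to prove the following three statements.
\begin{itemize}
\item[(A)] Let $N\geq5$ and let the coupling graph be connected at all times. Then the two-body dynamical invariants of $H_s(t)$ are precisely the linear combinations, with constant coefficients, of the following operators:
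\begin{itemize}
\item[(A1)] the identity, the $\vec R_\alpha(t)\cdot\vec S$, and products of two of these;
\item[(A2)] the operators $\sum_{i<j}a_{ij}\vec S_i\cdot\vec S_j$ with constant $a_{ij}=a_{ji}$ such that, for all $t$ and all distinct $i,j,k$,
\begin{equation}
J_{ij}(a_{ik}-a_{jk})+J_{jk}(a_{ji}-a_{ki})+J_{ki}(a_{kj}-a_{ij})=0;
\label{scalar}
\end{equation}
\item[(A3)] the operators $\vec R_\alpha(t)\cdot\vec Y(t)$ for which Eqs.~(\ref{cm1}) and (\ref{cm2}) hold, with a single constant $\kappa$ and suitable $\lambda$ and $x_i$, on every component of a dense open set of times.
\end{itemize}

\item[(B)] Let $N\geq2$ and let Eqs.~(\ref{cm1}) and (\ref{cm2}) hold on an interval. Set $\mathbf e:=(1,\dots,1)^T$ and $\psi(z):=(z-L(t))^{-1}\mathbf e$. For any distinct complex constants $z_1,\dots,z_M$ outside the (constant) spectrum of $L$, the vector
\begin{equation}
|\Psi_z(t)\kt:=\sum_{i_1,\dots,i_M\ {\rm distinct}}F(x_{i_1},\dots,x_{i_M};2\ii z)\,
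\prod_{a=1}^M\psi_{i_a}(z_a)\,S^-_{i_a}\;|\!\uparrow\cdots\uparrow\kt
\label{Psi}
\end{equation}
solves the Schr\"odinger equation for $H'(t)$. For any initial positions, and all initial momenta outside a proper algebraic subset of $\mathbb R^N$, these vectors span the space of states with $M$ reversed spins.

\item[(C)] Let $N\geq2$, let $X_1(t)<\dots<X_N(t)$ be any solution of
\begin{equation}
\ddot X_i=-X_i+\frac12\sum_{j\neq i}\frac1{(X_i-X_j)^3},\qquad\mbox{and let}\qquad J_{ij}=\frac1{(X_i-X_j)^2}.
\label{trap}
\end{equation}
Then $H'(t)$ has an invariant (\ref{Y}) for which the residues of the vectors (\ref{Psi}) at the eigenvalues of $L$ form an orthonormal basis of solutions, each an eigenvector of $Y^3(t)$. Over any time interval of length $\pi$, the evolution operator of $H'$ is exactly the permutation $\mathcal R$ that interchanges the spins $i$ and $N+1-i$ for all $i$.
\end{itemize}
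Solutions for $H'(t)$ give solutions for $H_s(t)$ upon applying the evolution operator $U_0(t)$ of $H_0(t)$, which is a common rotation of all the spins.

The sufficiency of the conditions in (A3) is the semiclassical form, in the sense of Ref.~\cite{lrs}, of the Yangian symmetry of Ref.~\cite{bghp}, and we do not claim it as new. The new content of (A) is that nothing else can occur. The use of the function $F$ for magnons is an idea of Inozemtsev \cite{ino}, who combined it with plane waves to solve a static, translation-invariant, infinite chain. To our knowledge, Eq.~(\ref{Psi}) is the first closed expression for the many-magnon states of the driven system.

We begin with a reduction. A dynamical invariant of $H(t)$ is a solution of
\begin{equation}
\dot I+\ii[H(t),I]=0,
\label{lvn}
\end{equation}
and it is determined by its value at any one time. As shown in Ref.~\cite{m}, the evolution operator of $H_s$ is $U_0(t)U'(t)$, where $U'$ is that of $H'$. Hence $I$ is an invariant of $H'$ if and only if $U_0IU_0^\dagger$ is an invariant of $H_s$. Conjugation by $U_0$ preserves the two-body operators, fixes scalars, and maps the component $V^\alpha$ of a vector operator to $\vec R_\alpha\cdot\vec V$. It is therefore enough to prove (A) for $\vec B=0$.

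Under rotations, the two-body operators decompose into tensors of rank $0$, $1$, and $2$. Since $H'$ is a scalar, Eq.~(\ref{lvn}) holds separately for each tensor component, and it imposes the same conditions on all components of a given rank. We thus have to examine
\begin{equation}
a_0+\sum_{i<j}a_{ij}\,\vec S_i\cdot\vec S_j,\qquad \vec Y,\qquad \sum_{i<j}q_{ij}\,S_i^+S_j^+,
\label{three}
\end{equation}
where $a_{ij}$ and $q_{ij}$ are symmetric. The conditions found below are real and linear, so the coefficients may be taken real. The required commutators are
\begin{equation}
\ii[\vec S_i\cdot\vec S_j,\vec S_i]=\vec S_j\times\vec S_i,\quad
\ii[\vec S_i\cdot\vec S_j,\vec S_i\times\vec S_j]=\tfrac12(\vec S_i-\vec S_j),\quad
[\vec S_i\cdot\vec S_j,S_i^+S_j^+]=0.
\label{comm}
\end{equation}
The terms of Eq.~(\ref{lvn}) that contain at most two spins give $\dot a_0=\dot a_{ij}=\dot q_{ij}=0$ and
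\begin{equation}
\dot w_{ij}=-J_{ij}(p_i-p_j),\qquad \dot p_i=\frac12\sum_{j\neq i}J_{ij}w_{ij}.
\label{flow}
\end{equation}
To write the remaining terms, let $c_{ij}$ stand for $a_{ij}$, $w_{ij}$, or $q_{ij}$, and define
\begin{equation}
T_{ijk}:=J_{ij}(c_{ik}-c_{jk})=-T_{jik}.
\label{T}
\end{equation}
Up to an overall sign, the part of Eq.~(\ref{lvn}) that acts on three distinct spins $i,j,k$ is the cyclic sum of $T_{ijk}O_{ijk}$, where $O_{ijk}$ is, respectively,
\[
(\vec S_j\times\vec S_i)\cdot\vec S_k,\qquad
\vec S_i\,(\vec S_j\cdot\vec S_k)-\vec S_j\,(\vec S_k\cdot\vec S_i),\qquad
-\ii\,(S_i^3S_j^+S_k^+-S_j^3S_k^+S_i^+).
\]
The first of these is cyclically invariant. This yields Eq.~(\ref{scalar}) and settles rank $0$. The other two have the form $Z_i-Z_j$ with linearly independent $Z_i,Z_j,Z_k$. For ranks $1$ and $2$ the condition is therefore
\begin{equation}
T_{ijk}=T_{jki}=T_{kij}.
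\label{cyc}
\end{equation}
In other words, $T$ is totally antisymmetric. In particular, $T_{ijk}\neq0$ implies $J_{ij}J_{jk}J_{ki}\neq0$.

Next, we fix $t$ and show that \emph{if $c$ is symmetric or antisymmetric and satisfies (\ref{cyc}), then either all $T_{ijk}$ vanish or none does.} Suppose that $T_{123}\neq0$, and let $l$ be a fourth site adjacent to one of $1,2,3$. We claim that $c_{1l},c_{2l},c_{3l}$ are distinct, so that $T_{12l}$, $T_{23l}$, and $T_{31l}$ are nonzero.

Assume first that the three numbers are equal, and say $J_{1l}\neq0$. Then $T_{12l}=T_{13l}=0$, and so $T_{1l2}=T_{1l3}=0$. This gives $c_{12}=c_{l2}=c_{l3}=c_{13}$. Hence $T_{231}=0$, a contradiction.

Assume next that exactly two are equal, say $c_{2l}=c_{3l}\neq c_{1l}$. Then $T_{12l}$ and $T_{13l}$ are nonzero, and so are $J_{1l},J_{2l},J_{3l}$. From $T_{2l3}=T_{3l2}=0$ we get $c_{23}=c_{l3}=c_{l2}=c_{32}$. Call this number $c_0$; it is zero if $c$ is antisymmetric. In either case $c_{jk}=c_0$ for all distinct $j,k\in\{2,3,l\}$. Thus $T_{1jk}=J_{1j}J_{1k}d_k$, where $d_k:=(c_{1k}-c_0)/J_{1k}$. The antisymmetry of $T$ gives $d_j=-d_k$ for all three pairs. Hence all $d_k$ vanish and $T_{123}=0$, again a contradiction. This proves the claim.

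Now let $\Lambda\supseteq\{1,2,3\}$ be a maximal set of sites on all of whose triples $T$ is nonzero. If $\Lambda$ is not the whole system, then by connectedness some $l\notin\Lambda$ is adjacent to some $i\in\Lambda$. Every pair $j,k\in\Lambda$ lies in a triple of $\Lambda$ containing $i$, so the claim gives $T_{jkl}\neq0$. This contradicts the maximality of $\Lambda$ and establishes the alternative.

We can now settle rank $2$. If no $T_{ijk}$ vanishes, the cyclic sum of $T_{ijk}/J_{ij}=q_{ik}-q_{jk}$ shows that $J_{ij}^{-1}+J_{jk}^{-1}+J_{ki}^{-1}=0$ for all triples. Adding these relations for $ijk$ and $ijl$ and subtracting those for $ikl$ and $jkl$, we find $J_{ij}=J_{kl}$ for disjoint pairs. For $N\geq5$ this gives $J_{34}=J_{45}=J_{53}=J_{12}$, and hence $3/J_{12}=0$, which is impossible. So all $T_{ijk}$ vanish, i.e., $q_{ik}=q_{jk}$ whenever $\{i,j\}$ is an edge and $k\ne i,j$. The array $q$ is then invariant under the transpositions along the edges, and these generate all permutations. Hence all $q_{ij}$ are equal, and the invariant is a constant multiple of $(S^+)^2$. The other components of this tensor are also quadratic in $\vec S$, so they are all of type (A1).

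We turn to rank $1$, and first consider a time at which all $T_{ijk}$ vanish. The argument just given shows that $|w_{ij}|$ has a common value $\omega$ for all pairs. Suppose that $\omega\neq0$. If $j$ and $k$ are two neighbors of $i$, then $w_{ij}=w_{kj}=-w_{jk}=-w_{ik}$. So no site has three neighbors, and the graph is a path or a ring. Numbering its sites consecutively, we see that all $w_{i,i+1}$ are equal. On an edge we have $\sum_kw_{ik}-\sum_kw_{jk}=2w_{ij}$, and summing this around a ring would give $\omega=0$. We conclude that
\begin{equation}
\mbox{if all $T_{ijk}=0$, then either all $w_{ij}=0$ or the coupling graph is a path.}
\label{path}
\end{equation}

Suppose now that all $T_{ijk}$ vanish throughout an open time interval, and that $\omega\neq0$ on a subinterval. There the graph is always a path. Applied to a nonadjacent pair, the first of Eqs.~(\ref{flow}) gives $\dot\omega=0$. Applied to the edges, it then shows that all $p_i$ are equal. Since $\sum_i\dot p_i=0$, all $\dot p_i$ vanish. But at an end $i$ of the path, with neighbor $j$, we have $\dot p_i=J_{ij}w_{ij}/2\neq0$. Therefore $\omega=0$ on the whole interval, and Eqs.~(\ref{flow}) show that $\vec Y$ is a constant multiple of $\vec S$ there. It is then the same multiple of $\vec S$ at all times. For every other vector invariant, the open set $\Omega$ of times at which no $T_{ijk}$ vanishes is consequently dense.

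We next solve Eq.~(\ref{cyc}) at a time $t\in\Omega$. For distinct $i,j<N$, let
\[
u_i:=w_{iN},\qquad r_i:=1/J_{iN},\qquad \theta_{ij}:=1/T_{ijN}=-\theta_{ji}.
\]
The relations $T_{ijN}=J_{ij}(u_i-u_j)$ and $-T_{ijN}=T_{iNj}=J_{iN}(w_{ij}+u_j)$ read
\begin{equation}
J_{ij}=\frac1{\theta_{ij}(u_i-u_j)},\qquad w_{ij}=-u_j-\frac{r_i}{\theta_{ij}}.
\label{Jw}
\end{equation}
For distinct $i,j,k<N$, the quantity $\Theta:=T_{ijk}\theta_{ij}\theta_{jk}\theta_{ki}$ is cyclically invariant. Inserting (\ref{Jw}) in (\ref{T}), we obtain
\[
\Theta\,(u_i-u_j)=r_i\theta_{jk}+r_j\theta_{ki}.
\]
The cyclic sum of this equation is $r_i\theta_{jk}+r_j\theta_{ki}+r_k\theta_{ij}=0$, so that $r_k\theta_{ij}=-\Theta\,(u_i-u_j)$. The ratio $\theta_{ij}/[r_ir_j(u_i-u_j)]$ thus takes the same value, $-\Theta/(r_ir_jr_k)$, on the three pairs of any triple. It is therefore a number $\lambda\neq0$ that does not depend on the pair:
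\begin{equation}
\theta_{ij}=\lambda\,r_ir_j(u_i-u_j).
\label{theta}
\end{equation}
By (\ref{Jw}), the condition $w_{ij}+w_{ji}=0$ means $(u_i+u_j)\theta_{ij}=r_j-r_i$, that is, $\lambda(u_i^2-u_j^2)=J_{iN}-J_{jN}$. Hence $J_{iN}=\lambda(u_i^2+\kappa)$ for a real $\kappa$ independent of $i$. Equations~(\ref{Jw}) and (\ref{theta}) now give
\begin{equation}
w_{ij}=\frac{u_iu_j+\kappa}{u_j-u_i},\qquad
J_{ij}=\lambda\,\frac{(u_i^2+\kappa)(u_j^2+\kappa)}{(u_i-u_j)^2}=\lambda\,(w_{ij}^2+\kappa).
\label{sol}
\end{equation}

It remains to find the time dependence. The first of Eqs.~(\ref{sol}) says that $\kappa$ equals
\[
K_{ijk}:=w_{ij}w_{jk}+w_{jk}w_{ki}+w_{ki}w_{ij}
\]
for $k=N$. By Eqs.~(\ref{flow}) and (\ref{cyc}), at all times
\begin{equation}
\dot K_{ijk}=T_{ijk}\,[(p_i-p_j)+(p_j-p_k)+(p_k-p_i)]=0.
\label{K}
\end{equation}
So $\kappa$ is the same constant on all of $\Omega$. On the lines allowed for the $x_i$, the function $w$ takes every real value $u$ with $u^2+\kappa\neq0$, and its derivative does not vanish. On a component of $\Omega$ we may therefore write $u_i=w(\xi_i)$ with differentiable $\xi_i$. The first of Eqs.~(\ref{flow}) becomes $\dot\xi_i=\lambda(p_i-p_N)$. Choose a real $x_N$ with $\dot x_N=\lambda p_N$, and set $x_i:=x_N+\xi_i$. In view of the addition formula
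\[
w(x-y)=\frac{w(x)w(y)+\kappa}{w(y)-w(x)},
\]
Eqs.~(\ref{sol}) turn into (\ref{cm1}). Since $v'=-2vw$, Eqs.~(\ref{flow}) turn into (\ref{cm2}).

Conversely, Eqs.~(\ref{cm1}) and (\ref{cm2}) imply (\ref{flow}), and they give
\[
T_{ijk}=\frac{\lambda}{s(x_i-x_j)\,s(x_j-x_k)\,s(x_k-x_i)},
\]
which satisfies (\ref{cyc}). This holds for any $N$. If (\ref{flow}) and (\ref{cyc}) hold on a dense set of times, they hold at all times by continuity. This completes the proof of (A).

To prove (B), we start with one reversed spin. According to Eqs.~(\ref{Y}) and (\ref{L}),
\begin{equation}
\frac12\sum_ip_i-Y^3=\sum_{i,j}L_{ij}\,S_i^-S_j^+ .
\label{YL}
\end{equation}
As $\sum_ip_i$ is constant, $L(t)$ is the restriction of an invariant of $H'$ to the states with one reversed spin. Its spectrum is thus constant, and its resolvent maps solutions of the Schr\"odinger equation to solutions. The vector $\mathbf e$ is a solution, because $H'$ annihilates it. Writing $\psi^a:=\psi(z_a)$ and $k_a:=2\ii z_a$, we therefore have
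\begin{gather}
\ii\dot\psi^a_j=\frac\lambda2\sum_{l\neq j}v(x_l-x_j)\,(\psi^a_l-\psi^a_j),
\label{one}\\
\sum_{l\neq j}w(x_l-x_j)\,\psi^a_l=2\ii-(k_a-2\ii p_j)\,\psi^a_j .
\label{res}
\end{gather}
The second equation is just $(z_a-L)\psi^a=\mathbf e$.

We also need the behavior of $\Phi$ near a point at which $y_a=y_b$ and no other two coordinates coincide (modulo the period of $w$). Let a solution of (\ref{CV}) have a Laurent expansion in $\epsilon:=y_a-y_b$, at fixed $y_a+y_b$, that starts with $\epsilon^n$. The most singular term of (\ref{CV}) gives $2n(n-1)=4$, so $n=-1$ or $n=2$. Hence $F$ has at most a simple pole at $y_a=y_b$. Moreover, if $\tilde\Phi$ is obtained from $\Phi$ by interchanging $y_a$ and $y_b$, then $\Phi+\tilde\Phi$ is a solution that is even in $\epsilon$. It follows that
\begin{equation}
\Phi+\tilde\Phi=O(\epsilon^2).
\label{even}
\end{equation}

Let $\mathcal I=(i_1,\dots,i_M)$ be an ordered tuple of distinct sites, let $|\mathcal I\kt$ be the state in which these spins are reversed, and put $y_a:=x_{i_a}$. We write $F$ for $F(y;k)$, and $F_a(\zeta)$ for the same function with $y_a$ replaced by $\zeta$. The operator $2\vec S_i\cdot\vec S_j+\frac12$ interchanges the spins $i$ and $j$. Hence $H'$ acts on the amplitudes $G(\mathcal I)$ of a vector $\sum_{\mathcal I}G(\mathcal I)|\mathcal I\kt$ by
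\[
(H'G)(\mathcal I)=\frac\lambda2\sum_{a}\sum_{l\notin\mathcal I}v(x_l-y_a)\,\big[G(\mathcal I\mbox{ with $i_a$ replaced by $l$})-G(\mathcal I)\big].
\]
Using this, Eq.~(\ref{one}), and $\dot y_a=\lambda p_{i_a}$, we find
\begin{equation}
\Big(H'-\ii\frac d{dt}\Big)|\Psi_z\kt=\lambda\sum_{\mathcal I}\sum_aE_a\prod_{b\neq a}\psi^b_{i_b}\,|\mathcal I\kt,
\label{defect}
\end{equation}
where
\begin{gather}
E_a:=\frac12\sum_{l\notin\mathcal I}f_a(x_l)\,\psi^a_l-\frac F2\sum_{b\neq a}v(y_b-y_a)\,(\psi^a_{i_b}-\psi^a_{i_a})-\ii p_{i_a}\,\partial_aF\;\psi^a_{i_a},
\label{E}\\
f_a(\zeta):=v(\zeta-y_a)\,[F_a(\zeta)-F].\nonumber
\end{gather}

The sum over $l$ can be evaluated by partial fractions. The only singularities of $f_a$ are poles at $y_1,\dots,y_M$ (and their translates by periods), and these are at most simple. Let $\rho_b$ and $\sigma_b$ be the residue and the constant term of $f_a$ at $y_b$. If $\kappa=0$, then $f_a$ is rational and $O(\zeta^{-2})$ at infinity. If $\kappa\neq0$, then $f_a$ has period $\pi/\sqrt\kappa$ and tends to zero at both ends of a period strip, where $w$ tends to $\pm\ii\sqrt\kappa$. In both cases Liouville's theorem gives
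\[
f_a(\zeta)=\sum_b\rho_b\,w(\zeta-y_b),\qquad \sum_b\rho_b=0,\qquad \sigma_b=\sum_{c\neq b}\rho_c\,w(y_b-y_c).
\]
Now apply Eq.~(\ref{res}) with $j=i_b$ to each term, and subtract the contributions of the sites in $\mathcal I$. The constant $2\ii$ drops out because $\sum_b\rho_b=0$, and we obtain
\begin{equation}
\sum_{l\notin\mathcal I}f_a(x_l)\,\psi^a_l=-\sum_b\big[(k_a-2\ii p_{i_b})\rho_b+\sigma_b\big]\psi^a_{i_b}.
\label{sum}
\end{equation}
Thus $E_a$ is a linear combination of $\psi^a_{i_1},\dots,\psi^a_{i_M}$.

For $b=a$ we have $\rho_a=\partial_aF$ and $\sigma_a=\frac12\partial_a^2F$. The momentum $p_{i_a}$ cancels, and the coefficient of $\psi^a_{i_a}$ in $E_a$ is
\[
-\frac14\Big[\partial_a^2F+2k_a\partial_aF-2F\sum_{b\neq a}v(y_b-y_a)\Big].
\]
In Eq.~(\ref{defect}) these coefficients all multiply the same product $\prod_b\psi^b_{i_b}$, and their sum over $a$ vanishes by Eq.~(\ref{CV}).

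For $b\neq a$, write $F_a(y_b+\epsilon)=g/\epsilon+h+O(\epsilon)$, and let $v$ and $v'$ be evaluated at $y_b-y_a$. Then $\rho_b=gv$ and $\sigma_b=(h-F)v+gv'$. The contribution of $(\mathcal I,a,b)$ to Eq.~(\ref{defect}) is
\begin{equation}
-\frac\lambda2\big[(k_ag+h)\,v+g\,(v'-2\ii p_{i_b}v)\big]\;\psi^a_{i_b}\psi^b_{i_b}\prod_{c\neq a,b}\psi^c_{i_c}\;|\mathcal I\kt.
\label{pair}
\end{equation}
Let $\tilde{\mathcal I}$ be $\mathcal I$ with $i_a$ and $i_b$ interchanged, so that $|\tilde{\mathcal I}\kt=|\mathcal I\kt$. The contribution of $(\tilde{\mathcal I},b,a)$ is (\ref{pair}) with $k_a,g,h$ replaced by $k_b,\tilde g,\tilde h$. Here $\tilde g/\epsilon+\tilde h+O(\epsilon)$ is the value of $F$ when its $a$-th argument is $y_b$ and its $b$-th argument is $y_b+\epsilon$. After removing a common exponential factor, Eq.~(\ref{even}) implies
\[
\Big(\frac g\epsilon+h\Big)e^{k_a\epsilon}+\Big(\frac{\tilde g}\epsilon+\tilde h\Big)e^{k_b\epsilon}=O(\epsilon).
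\]
Hence $g+\tilde g=0$ and $k_ag+h+k_b\tilde g+\tilde h=0$, and the two contributions cancel. The right-hand side of (\ref{defect}) is zero, so $|\Psi_z(t)\kt$ is a solution.

To establish completeness, suppose that $L$ has simple eigenvalues $\ell_1<\dots<\ell_N$, with spectral projections $\Pi_1,\dots,\Pi_N$. For a subset $A=\{n_1<\dots<n_M\}$ of $\{1,\dots,N\}$, let $|\Psi_A\kt$ be the iterated residue of $|\Psi_z\kt$ at $z_a=\ell_{n_a}$. It is given by Eq.~(\ref{Psi}) with these values of $z_a$ in $F$, and with $\Pi_{n_a}\mathbf e$ in place of $\psi(z_a)$. It lies in the span of the $|\Psi_z\kt$ and is again a solution. For empty $A$ we take the state with all spins up.

Fix the initial positions, take $p_j=\mu j$, and let $\mu\to\infty$. Then $L/\mu\to{\rm diag}(1,\dots,N)$. So the eigenvalues are simple for large $\mu$, the vector $\Pi_n\mathbf e$ tends to the $n$-th unit vector, and $F\to1$. Consequently $|\Psi_A\kt$ tends to the state $|A\kt$ in which the spins in $A$ are reversed. For some momenta there are therefore $\binom NM$ choices of $z$ that make the $|\Psi_z\kt$ linearly independent. With these $z$ held fixed, the determinant of these vectors is a rational function of the momenta that is not identically zero. It is defined and nonzero outside a proper algebraic subset. Linear independence is preserved by the evolution, so this completes the proof of (B).

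Finally, we prove (C). By conservation of energy, a solution of (\ref{trap}) exists for all $t$ and keeps its ordering. Define
\begin{equation}
p_i:=\dot X_i\cos t+X_i\sin t,\qquad w_{ij}:=\frac{\cos t}{X_i-X_j}.
\label{lens}
\end{equation}
Wherever $\cos t\neq0$, Eqs.~(\ref{cm1}) and (\ref{cm2}) hold with $\kappa=0$, $x_i=X_i/\cos t$, and $\lambda=1/\cos^2t$. This is the classical correspondence between the trapped and the free Calogero systems \cite{op}. By continuity, $\vec Y(t)$ is an invariant of $H'(t)$ for all $t$.

At the times $t_m:=\pi/2+m\pi$, $m\in\mathbb Z$, all $w_{ij}$ vanish and
\[
L(t_m)=(-1)^m\,{\rm diag}\big(X_1(t_m),\dots,X_N(t_m)\big).
\]
Thus the eigenvalues of $L$ are the distinct numbers $\ell_n=X_n(\pi/2)$. Because the $X_i$ stay ordered, $\Pi_n(t_m)\mathbf e$ is the $n$-th unit vector for even $m$ and the $(N+1-n)$-th for odd $m$. The factor $F$ is a polynomial in the $w_{ij}$, and by the homogeneity of $P$ it equals $1$ when they vanish. Hence $|\Psi_A(t)\kt$ is smooth in $t$, solves the Schr\"odinger equation for all $t$, and satisfies
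\begin{equation}
|\Psi_A(t_m)\kt=\mathcal R^m|A\kt.
\label{mirror}
\end{equation}
At $t=\pi/2$ these vectors are an orthonormal basis of eigenvectors of $Y^3=\sum_n\ell_nS_n^3$. They therefore remain orthonormal and satisfy
\begin{equation}
Y^3(t)\,|\Psi_A(t)\kt=\Big(\frac12\sum_{n=1}^N\ell_n-\sum_{n\in A}\ell_n\Big)|\Psi_A(t)\kt
\label{eig}
\end{equation}
at all times. By Eq.~(\ref{mirror}), the evolution operator from $\pi/2$ to $3\pi/2$ is $\mathcal R$. Since Eq.~(\ref{trap}) is invariant under time translations and the solution was arbitrary, the same is true for every interval of length $\pi$. This proves (C).

A few remarks are in order.
\begin{itemize}
\item[1.] For generic $\ell_n$ the $2^N$ eigenvalues in (\ref{eig}) are distinct, so $\vec R_3\cdot\vec Y$ removes the entire degeneracy of the invariant of Ref.~\cite{m}. It also leads to new geometric phases. In the setting of (C), suppose that $\vec R_3(2\pi)=\vec R_3(0)$. Then $U'(2\pi)=\mathcal R^2=1$ and $U_0(2\pi)$ is a rotation about the third axis, so the states $U_0(t)|\Psi_A(t)\kt$ are cyclic. In such a state $\langle H_0\kt=(N/2-|A|)\,\vec B\cdot\vec R_3$, just as for free spins. Subtracting the dynamical phase from the total phase \cite{aa}, we obtain the geometric phase
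\[
\gamma_A=\gamma^{\rm dipole}_A+\int_0^{2\pi}\langle\Psi_A(t)|H'(t)|\Psi_A(t)\kt\,dt\pmod{2\pi},
\]
where $\gamma_A^{\rm dipole}$ is the geometric phase of $U_0(t)|A\kt$. The second term is not trivial, as is seen already for $N=2$ and $|A|=1$. There the singlet has the constant weight $1/2$, so $\langle H'\kt=-1/(2X^2)$ with $X:=X_2-X_1$. The equation $\ddot X=-X+X^{-3}$ is the radial equation of a planar oscillator with unit angular momentum. Hence $\int_0^{2\pi}X^{-2}dt=2\pi$, and the second term equals $-\pi$.

\item[2.] If a single coupling vanishes throughout some time interval, as in any short-range lattice model, there is no invariant of type (A3). The invariants of Ref.~\cite{m} and the constant operators (A2) then generate all two-body invariants. The extra term in the invariant of Ref.~\cite{yan} is of type (A2), and so are the commuting Hamiltonians of the Gaudin magnet \cite{gaudin}.

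\item[3.] On an interval on which (\ref{cm1}) and (\ref{cm2}) hold with $\lambda\neq0$, the number of vector invariants that are independent modulo $\vec S$ is one for $\kappa\neq0$ and two for $\kappa=0$ (we take $N\geq3$). To see this, let $(\tilde p,\tilde w)$ define another one, and set $\mu(t):=\tilde T_{123}/T_{123}$. The array $\tilde w-\mu w$ satisfies (\ref{cyc}) with one $T$ equal to zero, and hence with all of them zero. The graph is complete, so (\ref{path}) gives $\tilde w=\mu w$. By Eqs.~(\ref{flow}), the values of $\mu$ and $\dot\mu$ at one time then fix the differences $\tilde p_i-\tilde p_j$, and so the invariant modulo $\vec S$. By Eq.~(\ref{K}), $\mu^2\kappa$ is constant, so $\dot\mu=0$ if $\kappa\neq0$. For $\kappa=0$, a second solution of (\ref{flow}) and (\ref{cyc}) is $\tilde p_i=x_i-\tau p_i$, $\tilde w_{ij}=-\tau w_{ij}$.

\item[4.] If the columns of $V(t)$ are $2^N$ independent vectors of the form (\ref{Psi}), the evolution operator of $H_s$ is $U_0(t)V(t)V(0)^{-1}$. The matrix $V(t)$ is a rational function of the instantaneous values of $p_i$ and $w_{ij}$, and it involves neither time ordering nor quadratures. For the initial momenta excluded in (B), the evolution operator is the limit of those for nearby initial data. For $\kappa=0$ no limit is needed: any free motion $x_i(\tau)$ gives the solution $X_i(t)=x_i(\tan t)\cos t$ of (\ref{trap}), so (C) supplies a complete set of solutions for all initial data.

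\item[5.] The equilibrium solution of (\ref{trap}) gives the static Polychronakos--Frahm chain, whose spectrum is known to be equally spaced \cite{pf}. Statement (C) shows that mirror inversion, in the sense of Ref.~\cite{acde}, is exact however strongly the particles oscillate.

\item[6.] The condition $N\geq5$ in (A) cannot be weakened. For $N=3$, choose distinct constants $q_{12},q_{23},q_{31}$ and set $J_{ij}=1/(q_{ik}-q_{jk})$ for cyclic $(i,j,k)$. Then (\ref{cyc}) holds, and we obtain a rank-two invariant that is not of type (A1). For $N=4$, extend this example by giving disjoint pairs the same $q$ and the same $J$. Our classification does not cover higher spins or invariants with three-spin terms.
\end{itemize}

\end{document}
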